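\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\def\eps{\varepsilon}
\newcommand{\Odd}{\mathrm{Odd}}
\newcommand{\sd}{\bigtriangleup}

\title{Integer colorings with forbidden rainbow sums:\\ short elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which subsets of $[n]$ have the most $r$-colorings with no rainbow solution of $x+y=z$? For large $n$, Cheng, Jing, Li, Wang and Zhou proved that the answer is $[n]$ when $r=3$ and $[\lfloor n/2\rfloor,n]$ when $r\ge 8$. They also proved a counting theorem for dense sets and a stability theorem for $r\ge4$. We give short, self-contained proofs of all four theorems by coloring the integers in increasing order. No containers, removal lemma or other outside results are used. For $r\ge8$ the proof is a simple recurrence, and it works for every $n\ge10$.
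\end{abstract}

\section{Introduction}

In 1974, Erd\H{o}s and Rothschild~\cite{E} proposed to maximize, over all graphs on $n$ vertices, the number of $2$-edge-colorings with no monochromatic triangle. Yuster~\cite{Y} showed that for $n\ge 6$ the maximum is attained by a largest triangle-free graph. The same question makes sense for other host structures and other forbidden color patterns.

\subsection{Erd\H{o}s-Rothschild problems for graphs}

Alon, Balogh, Keevash and Sudakov~\cite{ABKS} solved the problem for all cliques, with two or three colors and $n$ large. When rainbow triangles are forbidden instead, one is counting Gallai colorings. Balogh and Li~\cite{BL} used hypergraph containers to find the extremal graphs, and to show that almost all Gallai colorings of $K_n$ have just two colors. The latter result was obtained independently by Bastos, Benevides and Han~\cite{BBH}. Their proof, which builds on work of Bastos, Benevides, Mota and Sau~\cite{BBMS}, counts the extensions of a coloring to one more vertex.

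\subsection{Erd\H{o}s-Rothschild problems for sums}

Colorings without monochromatic sums were studied by Liu, Sharifzadeh and Staden~\cite{LSS} in the integers and by H\`an and Jim\'enez~\cite{HJ} in abelian groups. The rainbow version was introduced by Cheng, Jing, Li, Wang and Zhou~\cite{CJLWZ}. Below, $[a,b]$ is the set of integers $x$ with $a\le x\le b$, and $[n]=[1,n]$.

\begin{defi}[Rainbow sum-free coloring]
Let $A\subseteq[n]$. A coloring $f:A\to[r]$ is \emph{rainbow sum-free} if no $x,y,z\in A$ with $x+y=z$ receive three different colors. The number of such colorings is denoted by $g(A,r)$, and $g(n,r)=\max_{A\subseteq[n]}g(A,r)$. Sets attaining this maximum are \emph{rainbow $r$-extremal}.
\end{defi}

The proofs in~\cite{CJLWZ} combine the hypergraph container theorem, Green's arithmetic removal lemma~\cite{G}, and the structure theorem for sum-free sets of Deshouillers, Freiman, S\'os and Temkin~\cite{DFST} with a case analysis of the containers. We know of no other proofs. Containers are also the main tool in later work on rainbow progressions~\cite{LWZ} and on rainbow solutions of Sidon-type equations~\cite{LW}.

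\subsection{Our results}

We reprove the four main theorems of~\cite{CJLWZ}, namely Theorems 1.5, 1.7, 1.8 and 1.10 there. Three of them come out in a sharper form. The first concerns dense sets.

\begin{thm}\label{thm:dense}
Let $r\ge3$ and let $n$ be sufficiently large in terms of $r$. Every $A\subseteq[n]$ with $|A|\ge(1-r^{-3})n$ satisfies
\[
g(A,r)\le\binom r2 2^{|A|}+2^{7n/8}.
\]
\end{thm}

The error term in~\cite{CJLWZ} is $2^{n-n/(26\log n)}$. Either bound shows that almost all rainbow sum-free $r$-colorings of $[n]$ use two colors. The second theorem settles the extremal problem for three colors.

\begin{thm}\label{thm:three}
For all sufficiently large $n$, the only rainbow $3$-extremal subset of $[n]$ is $[n]$.
\end{thm}

For the stability theorem, let $\Odd$ be the set of odd numbers in $[n]$, and let $I_0=[\lfloor n/2\rfloor+1,n]$.

\begin{thm}\label{thm:sta}
Let $r\ge4$ and $n\ge2$. Then $r^{n/2}\le g(n,r)\le n\,r^{n/2+1}$. Moreover, there is a constant $C=C(r)$ with the following property. Suppose that $D\ge\log n$ and that $A\subseteq[n]$ satisfies $g(A,r)\ge r^{n/2-D}$.\smallskip
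\begin{compactenum}[\rm (i)]
\item If $r\ge5$, then $|A\sd Y|\le CD$ for some $Y\in\{\Odd,I_0\}$.
\item If $r=4$, then $|A\sd Y|\le CD$ for some $Y\in\{\Odd,I_0,[n]\}$.
\end{compactenum}
\end{thm}

Given $\eps>0$, take $\delta=\eps/C$ and $D=\delta n$. For large $n$, the hypothesis $g(A,r)\ge r^{n/2-\delta n}$ then yields $|A\sd Y|\le\eps n$, which is the form stated in~\cite{CJLWZ}. The last theorem was previously known for $n$ sufficiently large in terms of $r$.

\begin{thm}\label{thm:r8}
For all $r\ge8$ and $n\ge10$, the only rainbow $r$-extremal subset of $[n]$ is $[\lfloor n/2\rfloor,n]$, and
\[
g(n,r)=\begin{cases} r^{n/2+1}&\text{if $n$ is even},\\ r^{\lceil n/2\rceil}(3-2/r)&\text{if $n$ is odd}.\end{cases}
\]
\end{thm}

All four proofs start from one observation: an element $m$ has at most two possible colors, unless the coloring below $m$ is invariant under the reflection $x\mapsto m-x$. There are at most $r^{m/2}$ invariant colorings, so it pays to cut a coloring at the last element where this symmetry occurs.

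The closest earlier argument is~\cite[Lemma 5]{BBH}, which generalizes a lemma of~\cite{BBMS} and uses the same dichotomy between two and $r$ choices for an edge of a Gallai coloring. We also borrow two ideas from~\cite{CJLWZ}. The pairing of $x$ with $m-x$ is applied there to the color lists produced by containers and removal (Lemma 4.2); we apply it to individual colorings. Savings from disjoint pairs that form sums with a fixed element appear there in Lemmas 3.4 and 4.5.

Section~2 contains the observation above and its two basic consequences. Theorem~\ref{thm:dense} is proved in Section~3, and Theorems~\ref{thm:three} and~\ref{thm:sta} in Section~4. Section~5 proves Theorem~\ref{thm:r8} and can be read directly after Section~2. Section~6 discusses the remaining values of $r$. Logarithms are binary.

\section{Notation and preliminaries}

Fix $r\ge3$ and $A\subseteq[n]$. For brevity, rainbow sum-free $r$-colorings are called \emph{good}. We write $A_{<m}=A\cap[m-1]$.

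\subsection{Symmetric colorings and available colors}

The \emph{$m$-classes} are the $\lfloor m/2\rfloor$ sets $\{x,m-x\}$ with $1\le x\le m/2$. They partition $[m-1]$.

\begin{defi}[Symmetric coloring and available color]
Let $f$ be a coloring of $A$ or of $A_{<m}$. We call $f$ \emph{$m$-symmetric} if $f(x)=f(y)$ for all $x,y\in A$ with $x+y=m$. A color is \emph{available} at $m$ if it belongs to $\{f(x),f(y)\}$ for all $x,y\in A$ with $x+y=m$ and $f(x)\ne f(y)$.
\end{defi}

Both notions depend only on the restriction of $f$ to $A_{<m}$. A coloring $f$ of $A$ is good exactly when $f(m)$ is available at $m$ for every $m\in A$. Let $p(A,m)$ be the number of $m$-symmetric good colorings of $A_{<m}$. Such a coloring assigns one color to each $m$-class that meets $A$, so
\begin{equation}\label{eq:p}
p(A,m)\le r^{\lfloor m/2\rfloor}.
\end{equation}

\begin{lemma}\label{lem:key}
If $f$ is not $m$-symmetric, then at most two colors are available at $m$. If two different colors $i,j$ are available at $m$, then merging $i$ and $j$ into one color makes $f$ $m$-symmetric.
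\end{lemma}

\begin{proof}
Whenever $x,y\in A$ satisfy $x+y=m$ and $f(x)\ne f(y)$, all available colors lie in $\{f(x),f(y)\}$. In particular, if $i$ and $j$ are available, then $\{f(x),f(y)\}=\{i,j\}$.
\end{proof}

\subsection{Two counting inequalities}

The \emph{pivot} of a coloring $f$ of a nonempty set $A$ is the largest $m\in A$ for which $f$ is $m$-symmetric. It exists because $m=\min A$ qualifies. Let $g_m(A,r)$ count the good colorings of $A$ with pivot $m$.

\begin{lemma}\label{lem:count}
We have
\begin{equation}\label{eq:rec}
g(A,r)\le 2g(A\setminus\{n\},r)+(r-2)\,p(A,n),
\end{equation}
and, for every $m\in A$,
\begin{equation}\label{eq:pivot}
g_m(A,r)\le p(A,m)\cdot r\cdot 2^{|A\cap[m+1,n]|}.
\end{equation}
\end{lemma}

\begin{proof}
Inequality~\eqref{eq:rec} is trivial if $n\notin A$. If $n\in A$, a good coloring of $A\setminus\{n\}$ has $r$ good extensions when it is $n$-symmetric, and at most two otherwise.

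For~\eqref{eq:pivot}, color $A_{<m}$, then $m$, and then the remaining elements in increasing order. By Lemma~\ref{lem:key} and the maximality of the pivot, each element after $m$ has at most two available colors.
\end{proof}

\section{Proof of Theorem~\ref{thm:dense}}

We use the fact that two nearby reflections compose to a short translation. Thus, if the same two colors are available at two nearby elements, merging these colors makes the earlier part of the coloring nearly periodic.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:dense}}]
Put $h=n-|A|\le r^{-3}n$. At most $\binom r2 2^{|A|}$ colorings use at most two colors. We show that at most $2^{7n/8}$ good colorings $f$ use three or more.

Given such an $f$, call two distinct elements of $A$ \emph{twins} if they differ by at most $\sqrt n$ and some two colors are available at both of them. Choose twins $m-d<m$ with $m$ as large as possible, and colors $i\ne j$ available at both. If there are no twins, put $m=d=1$ and $(i,j)=(1,2)$. Choose also $t\in A$ with $f(t)\notin\{i,j\}$. There are at most $n^3r^2$ possibilities for $(m,d,t,i,j)$. We fix one, and count the corresponding colorings in three steps. Let $\varphi$ be obtained from $f$ by merging $i$ and $j$.

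\medskip\noindent\textbf{Step 1: there are at most $r^{\sqrt n+2h}$ choices for $\varphi$ on $A_{<m}$.}
We may assume $m>1$. By Lemma~\ref{lem:key}, $\varphi$ is both $m$-symmetric and $(m-d)$-symmetric. Hence
\[
\varphi(x)=\varphi(m-x)=\varphi(x-d)
\]
for every $x\in A_{<m}$ such that $m-x$ and $x-d$ belong to $A$. This condition fails on a set of at most $d+2h$ elements, which depends only on $A$, $m$ and $d$. The values of $\varphi$ on that set determine all the others.

\medskip\noindent\textbf{Step 2: given $\varphi$ on $A_{<m}$, there are at most $2^{3n/4+1}$ choices for $f$ on $A_{<m}$.}
The set $[n]$ contains at least $n/4-1$ disjoint pairs with sum or difference $t$. Indeed, if $t>n/2$, take the pairs $\{x,t-x\}$ with $1\le x<t/2$. If $t\le n/2$, the $n-t\ge n/2$ pairs $\{x,x+t\}$ are the edges of disjoint paths, and we take alternate edges of each path.

These pairs and the leftover singletons partition $[n]$ into at most $3n/4+1$ parts. No part contains both colors $i$ and $j$, since it would form a rainbow sum with $t$. So one binary choice for each part recovers $f$ from $\varphi$.

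\medskip\noindent\textbf{Step 3: given $f$ on $A_{<m}$, there are at most $r^{L}$ choices for the rest, where $L=\binom r2\lceil\sqrt n\rceil$.}
The set $A\cap[m,n]$ contains no pair of twins. Thus any given pair of colors is available at no more than $\lceil\sqrt n\rceil$ of its elements, and at most $L$ of its elements have more than one available color. Color the set in increasing order. At each stage the available colors are known from the earlier ones, so $f$ is determined by the sequence of colors chosen at the unforced stages. Pad this sequence to length $L$ to obtain the bound.

\medskip
Altogether the number of colorings is at most
\[
n^3r^2\cdot r^{\sqrt n+2h}\cdot 2^{3n/4+1}\cdot r^L=2^{3n/4+2h\log r+o(n)}.
\]
This is below $2^{7n/8}$ for large $n$, because $2r^{-3}\log r\le \frac{2}{27}\log 3<\frac18$.
\end{proof}

\section{Proof of Theorems~\ref{thm:three} and~\ref{thm:sta}}

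The case of three colors needs no further preparation.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:three}}]
The colorings with at most two colors give $g([n],3)\ge3\cdot2^n-3$. Let $A$ be a nonempty proper subset of $[n]$, and put $h=n-|A|$. If $h\le n/27$, then $g(A,3)\le3\cdot2^{n-1}+2^{7n/8}$ by Theorem~\ref{thm:dense}. If $h>n/27$, then~\eqref{eq:p} and~\eqref{eq:pivot} give
\[
g(A,3)\le\sum_{m\in A}3^{m/2+1}\,2^{n-\max\{m,h\}}\le 3n\Big(\frac{\sqrt3}{2}\Big)^{n/27}2^n=o(2^n).
\]
In both cases $g(A,3)<g([n],3)$ for large $n$.
\end{proof}

We turn to stability. For a set $B$ of positive integers and a positive integer $t$, let
\[
d_B(t)=\big|\{x\in B:\ |x-t|\in B\}\big|.
\]
Put $q=(3r-2)/r^2<1$. The next lemma refines~\eqref{eq:pivot} by taking into account the sums through one more element.

\begin{lemma}\label{lem:refine}
Let $m\in A$ and $B=A_{<m}$. Let $u$ be the number of $m$-classes disjoint from $B$, let $w=|[m+1,n]\setminus A|$, and let $\Delta=\max\{d_B(t):t\in A\setminus\{m\}\}$, with $\Delta=0$ if $A=\{m\}$. Then
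\[
g_m(A,r)\le r^{m/2-u+2}\,q^{(\Delta-2)/11}\,2^{n-m-w}.
\]
\end{lemma}

\begin{proof}
As $p(A,m)\le r^{m/2-u}$, the case $\Delta=0$ follows from~\eqref{eq:pivot}. Otherwise take $t\in A\setminus\{m\}$ with $d_B(t)=\Delta$. Form a multigraph on the $m$-classes that meet $B$: for each $x$ counted by $d_B(t)$, join the class of $x$ to the class of $|x-t|$. Since $t\ne m$, loops arise only from $x=t/2$ and $x=(m+t)/2$; delete them. An integer $y$ belongs to $\{x,|x-t|\}$ only if $x\in\{y,t+y,t-y\}$, so all degrees are at most $6$. Each edge therefore meets at most $10$ others, and there is a matching with at least $(\Delta-2)/11$ edges.

Let $f$ be a good coloring with pivot $m$, and fix $f(t)$ in one of $r$ ways. The two classes joined by an edge either have the same color, or one of them has color $f(t)$. This leaves $3r-2=qr^2$ possibilities for each edge of the matching. Hence there are at most $r\cdot r^{m/2-u}q^{(\Delta-2)/11}$ possibilities for $f$ on $B$. As in~\eqref{eq:pivot}, each extends in at most $r\,2^{n-m-w}$ ways.
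\end{proof}

The following lemma takes the place of the removal lemma and the structure theorem for sum-free sets. The odd cycle argument in its proof is the standard one for the triangle case of the Andr\'asfai-Erd\H{o}s-S\'os theorem~\cite{AES}.

\begin{lemma}\label{lem:str}
Let $K\ge1$, $m>200K$ and $B\subseteq[m-1]$. Suppose that\smallskip
\begin{compactenum}[\rm (i)]
\item at most $K$ integers $x\in[m-1]$ satisfy both $x\notin B$ and $m-x\notin B$;
\item $d_B(s)\le K$ for every $s\in B$.
\end{compactenum}\smallskip
Then $\min B\ge m/2-7K$, or all elements of $B$ are odd.
\end{lemma}

\begin{proof}
We first note that for every $s\in B$,
\begin{equation}\label{eq:alt}
\text{all but at most $4K$ integers $x\in[m-1-s]$ have exactly one of $x$, $x+s$ in $B$.}
\end{equation}
Indeed, by (ii) both lie in $B$ for at most $K$ values of $x$. If neither does, then by (i), apart from $2K$ values of $x$, both $m-x$ and $m-x-s$ lie in $B$. By (ii) this happens at most $K$ times.

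The set $B$ is nonempty by (i). Let $t=\min B$, and assume that $m-2t>14K$.

\medskip\noindent\textbf{Step 1: $t\le14K$.}
Since $B$ misses $[t-1]$, statement~\eqref{eq:alt} shows that for each $s\in B$, at most $4K$ elements of $[s,\min\{s+t,m\}-1]$ lie outside $B$. In particular, at most $4K$ elements of $[t,2t-1]$ lie outside $B$, and the largest $s\in B$ below $2t$ satisfies $2t-s\le4K+1$.

Put $\ell=\min\{t,m-2t\}$ and $J=[2t,2t+\ell-1]$. Using this $s$, we see that at most $8K+1$ elements of $J$ lie outside $B$. Also $x-t\in[t,2t-1]$ for every $x\in J$. Hence $K\ge d_B(t)\ge\ell-12K-1$. So $\ell\le14K$, and our assumption gives $t\le14K$.

\medskip\noindent\textbf{Step 2: the graph $G$ on $[m]$ with edges $\{xy:|x-y|\in B\}$ is bipartite.}
For $0\le y\le m-1$, Step~1 and~\eqref{eq:alt} give
\[
2|B\cap[y]|\ge\sum_{1\le x\le y-t}|B\cap\{x,x+t\}|\ge y-18K.
\]
So each vertex $x$ has degree $|B\cap[x-1]|+|B\cap[m-x]|\ge m/2-19K>2m/5$.

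Adjacent vertices $x<y$ have at most $2K$ common neighbors $z$, because $d_B(y-x)$ counts $z-x$ when $z>x$, and counts $y-z$ when $z<x$. The three neighborhoods of a triangle would thus cover more than $6m/5-6K>m$ vertices. Hence $G$ is triangle-free.

Suppose that $G$ has an odd cycle, and take a shortest one, of length $k\ge5$. It has no chords. A vertex outside it has at most two neighbors on it, since three neighbors would cut it into three arcs of length at least $2$, and an odd one would close a shorter odd cycle. Summing degrees along the cycle gives $k\cdot 2m/5<2m$, a contradiction.

\medskip\noindent\textbf{Step 3: the bipartition is by parity.}
Let $\chi$ be a proper $2$-coloring of $G$. The bipartite graph $G-m$ has minimum degree above $2m/5-1$, so each of its components has more than $4m/5-2>m/2$ vertices. It is therefore connected. Both $x\mapsto\chi(x)$ and $x\mapsto\chi(x+1)$ are proper $2$-colorings of $G-m$, so they agree everywhere or nowhere. As $\chi$ is not constant, it alternates. Finally, $1$ and $1+s$ are adjacent for every $s\in B$, so $s$ is odd.
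\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:sta}}]
Every coloring of $I_0$ is good, so $g(n,r)\ge r^{n/2}$. Since $2\le\sqrt r$, inequalities~\eqref{eq:p} and~\eqref{eq:pivot} give $g_m(A,r)\le r^{n/2+1}$. Summing over $m$ proves the upper bound.

Now let $g(A,r)\ge r^{n/2-D}$. Implied constants below depend only on $r$. If $A$ is empty, then $D\ge n/2$ and the conclusion is trivial. Otherwise choose $m\in A$ with $g_m(A,r)\ge r^{n/2-D}/n$. With the notation of Lemma~\ref{lem:refine}, we obtain
\[
r^{u}\cdot 2^{w}\cdot q^{-\Delta/11}\cdot\big(\sqrt r/2\big)^{n-m}\le n\,r^{D+2}q^{-2/11}=2^{O(D)}.
\]
Each factor on the left is at least $1$. Therefore $K:=\max\{1,2u,w,\Delta\}=O(D)$, and if $r\ge5$, then also $n-m=O(D)$.

The set $B=A_{<m}$ satisfies (i) and (ii) of Lemma~\ref{lem:str}, and (i) gives $|B|\ge(m-1-K)/2$. Consequently
\begin{equation}\label{eq:X}
|B\sd X|=O(K),\quad\text{where }X=\Odd\cap[m]\ \text{ or }\ X=[\lfloor m/2\rfloor+1,m].
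\end{equation}
(This is trivial if $m\le200K$.) If $n-m=O(D)$, it follows that $A$ differs from $\Odd$ or from $I_0$ in $O(D)$ elements. This proves (i).

If instead $m=O(D)$, then $|A\sd[n]|\le m+w=O(D)$. So for (ii) it suffices to show that $\ell:=\min\{m,n-m\}$ is $O(K)$. We may assume $\ell/8-1>K\ge w$, and then $A$ contains an even $t$ with $m+\ell/4\le t\le m+\ell/2$. There are at least $\ell/8-1$ odd integers $x$ with $|x-t/2|<\ell/8$. For each of them, $x$ and $t-x$ are odd and lie strictly between $m/2$ and $m$, so they belong to $X$ in either case of~\eqref{eq:X}. Thus
\[
K\ge d_B(t)\ge \ell/8-1-2|X\setminus B|,
\]
and $\ell=O(K)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:r8}}

We iterate~\eqref{eq:rec}. The bound~\eqref{eq:p} is enough at odd steps, and the next lemma improves it at even steps. Note that three objects have $r^3-r(r-1)(r-2)=r(3r-2)$ colorings that are not rainbow.

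\begin{lemma}\label{lem:even}
Let $k\ge3$. If $A\subseteq[2k]$ has an element smaller than $k$, then $p(A,2k)\le(3r-2)r^{k-2}$.
\end{lemma}

\begin{proof}
If $A$ misses one of the $k$ classes $\{x,2k-x\}$, then $p(A,2k)\le r^{k-1}$, which suffices. So assume that $A$ meets all of them; in particular $k\in A$. It is enough to find a sum in $A_{<2k}$ whose three terms lie in different classes, since then $p(A,2k)\le r(3r-2)\cdot r^{k-3}$.

Suppose that some $x\in A$ satisfies $x<k$ and $x\ne k/2$. The set $A$ contains $k-x$ or $k+x$, and either forms a sum with $x$ and $k$. The three classes have the distinct smallest elements $x$, $k-x$ and $k$.

Otherwise $A\cap[k-1]=\{k/2\}$, so $k$ is even and $k\ge4$. Then $A$ omits $k-1$ and $k/2-1$, and hence contains their partners $k+1$ and $3k/2+1$. The sum $k/2+(k+1)=3k/2+1$ is as required.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:r8}}]
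By~\eqref{eq:p} and~\eqref{eq:rec}, for all $n\ge2$ we have
\begin{equation}\label{eq:step}
g(n,r)\le2g(n-1,r)+(r-2)r^{\lfloor n/2\rfloor}.
\end{equation}

\noindent\textbf{Case 1: $n=2k$.}
Put $a_k=g(2k,r)/r^{k+1}$. Every coloring of a set $A\subseteq[k,2k]$ is good, so such a set has $g(A,r)\le r^{k+1}$, with equality exactly when $A=[k,2k]$. For $k\ge3$ and any other $A\subseteq[2k]$, inequalities~\eqref{eq:rec} and~\eqref{eq:step} and Lemma~\ref{lem:even} give
\begin{align*}
g(A,r)&\le2g(2k-1,r)+(r-2)(3r-2)r^{k-2}\\
&\le4g(2k-2,r)+(r-2)(5r-2)r^{k-2}.
\end{align*}
The function $(r-2)(5r-2)/r^3$ decreases for $r\ge8$, and its value at $8$ is $228/512<0.45$. Hence
\begin{equation}\label{eq:contract}
\frac{g(A,r)}{r^{k+1}}\le\frac{a_{k-1}}2+0.45\qquad\text{whenever }A\not\subseteq[k,2k].
\end{equation}
In particular $a_k\le\max\{1,\,a_{k-1}/2+0.45\}$ for $k\ge3$.

Starting from $g(2,r)=r^2$, two applications of~\eqref{eq:step} give $g(4,r)\le r^3+4r^2-4r$. So $a_2\le1.5$, $a_3\le1.2$, and $a_k\le1.05$ for all $k\ge4$. For $k\ge5$ the right side of~\eqref{eq:contract} is therefore at most $0.975$. Thus $g(2k,r)=r^{k+1}$, and only $[k,2k]$ attains this value.

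\medskip\noindent\textbf{Case 2: $n=2k+1$.}
Here $k\ge5$. By~\eqref{eq:p}, \eqref{eq:rec} and Case~1, every $A\subseteq[n]$ satisfies
\[
g(A,r)\le2g(A\setminus\{n\},r)+(r-2)r^k\le(3r-2)r^k=r^{\lceil n/2\rceil}(3-2/r).
\]
Equality forces $A\setminus\{n\}=[k,2k]$. It also forces $n\in A$, because $r^{k+1}<(3r-2)r^k$. Conversely, $[k,2k+1]$ has $k+2$ elements and just one sum with distinct terms, namely $k+(k+1)=2k+1$. It therefore has exactly $r(3r-2)\cdot r^{k-1}$ good colorings.
\end{proof}

\section{Concluding remarks}

Some lower bound on $n$ is needed in Theorem~\ref{thm:r8}. Indeed, distinguishing whether $1$ and $3$ have the same color gives $g([4],r)=r^3+4r(r-1)$, which exceeds $g([2,4],r)=r^3$.

For $4\le r\le7$, the exact extremal sets are conjectured in~\cite{CJLWZ}, and we do not determine them here. For $r\ge5$, however, summing~\eqref{eq:pivot} over $m$ as a geometric series gives
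\[
g(n,r)\le\frac{r^{n/2+1}}{1-2/\sqrt r}
\]
for every $n$. So the conjectured values for $r=5,6,7$ are correct up to a constant factor.

\end{document}
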